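\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Exp}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Mat}{\mathcal{M}}
\newcommand{\Ind}{\mathcal{I}}
\newcommand{\MyerOPT}{\mathrm{MyerOPT}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\vec}[1]{\mathbf{#1}}

\title{A Short Proof of Revenue Monotonicity\\ Under Misspecified Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A seller runs Myerson's optimal auction with distributions that are
correct for an unknown set of ``green'' bidders and wrong for the
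others. Arsenis, Drosis and Kleinberg proved that, in a
downward-closed market, she is guaranteed the optimal expected revenue
of the green bidders alone if and only if the market is a matroid. We
give a short proof of both directions that uses nothing about matroids
beyond their definition. For matroids, we count the winners who
contribute more than a given amount. For non-matroids, we read a
counterexample directly from a smallest violation of the exchange
axiom. Irregular distributions and ties need no separate treatment.
The same arguments identify the markets in which the revenue can drop
by an unbounded factor, which answers a question of those authors.
\end{abstract}

\section{Introduction}

Myerson's optimal auction~\cite{myerson} is built from a value
distribution for each bidder, and its revenue guarantee presumes that
all of these distributions are right. Arsenis, Drosis and
Kleinberg~\cite{adk} studied what remains when only some are. In their
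model the {\em green} bidders follow the specified distributions, the
{\em red} bidders need not, and the seller cannot tell them apart.
Could the seller earn more, in expectation, if the red bidders stayed
home? Their main theorem says that this never happens when the
feasible sets of winners form a matroid, and that it can happen in
every other downward-closed market. This paper gives a simpler proof
of that theorem.

The idea is as follows. Credit each green winner with her virtual
value and each red winner with his payment, so that the expected total
credit is the expected revenue. Whatever a winner's color, the credit
is at least the virtual value of any loser who could take that
winner's place. Now fix a level $t$. If the winners with credit above
$t$ were outnumbered by a feasible set of green bidders with virtual
value above $t$, the exchange axiom would produce a loser above $t$
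who could join the winners or replace one with credit at most $t$.
Neither is possible, and integrating over $t$ completes the proof.

Here is how this compares with the proof in~\cite{adk}, the only
earlier one that we know of.
\begin{itemize}
\item For matroids, that proof inserts the red winners into the green
optimum one at a time and tracks which bidder each of them displaces.
It rests on a rule for updating a maximum-weight independent set,
which is derived from the optimality of the greedy algorithm, a case
analysis of two greedy executions with distinct weights, and strong
circuit elimination. Our proof has no circuits, greedy algorithm or
update rule. It never matches red bidders with green ones, and it
allows equal weights.
\item For non-matroids, that proof first establishes a three-part
structural lemma by studying a minimal non-matroid restriction. It
then computes the revenue for one way of breaking ties and refers to
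an appendix for the others. We replace the lemma by a two-sentence
observation, and our revenue bound holds however ties are broken.
\end{itemize}
The only result that we quote without proof is Myerson's identity
between expected payments and expected virtual values.

\subsection{Related Work}

The model and Theorems~\ref{thm:matroid} and~\ref{thm:nonmatroid} are
due to Arsenis et al.~\cite{adk}, and we keep two of their ideas. One
is to apply Myerson's identity to the green bidders only, bounding red
payments through the inequality $\phi(z)\le z$. The other is the shape
of the counterexample, in which green bidders with known values are
pushed out by red bidders who pay only a small reserve price.

Comparing two independent sets level by level is the classical way to
analyze the greedy algorithm~\cite{gale,edmonds}, and Janson and
Sorkin~\cite{js} integrate over levels to compute VCG payments in a
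matroid. Our inequality~\eqref{eq:goal} is a relative of the
{\em frugality} of VCG in matroids~\cite{talwar,kkt}, which Hartline
and Roughgarden~\cite{hr} use to bound revenue, and of the fact that
VCG payoffs lie in the core when welfare is submodular in the set of
bidders~\cite{am}. One could reach it through that fact, or through
Brualdi's bijective exchange theorem~\cite{brualdi}, at the cost of
importing those results. An extremal choice of a pair violating the
exchange axiom is also a standard device; compare
\cite[Chapter~39]{schrijver}.

Matroids mark the boundary for several other properties of auctions.
These include revenue monotonicity of VCG~\cite{drs,adk}, monotonicity
of Myerson's auction when the true distributions dominate the
specified ones~\cite{dhp,chmy}, and credibility of the
deferred-revelation auction~\cite{gz}.

\section{Preliminaries}

\subsection{Matroids}

A {\em market} $\Mat=(E,\Ind)$ consists of a set $E$ of $n$ bidders
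and a nonempty family $\Ind\subseteq 2^E$ of {\em feasible} sets. We
abbreviate $S\cup\{x\}$ to $S+x$ and $S\setminus\{x\}$ to $S-x$, and
for a vector $w$ we write $w(S)=\sum_{i\in S}w_i$. All markets in this
paper satisfy the first axiom below. A {\em matroid} is one that
satisfies the second as well.
\begin{enumerate}
\item[(I1)] {\bf (downward closure)} Subsets of feasible sets are
feasible.
\item[(I2)] {\bf (exchange)} Whenever $I,J$ are feasible and
$|I|>|J|$, some $x\in I\setminus J$ makes $J+x$ feasible.
\end{enumerate}

\subsection{Optimal Mechanism Design}

Each bidder $i$ has a specified distribution $F_i$ on $[0,\infty)$ and
submits a bid $b_i$. As in~\cite{adk}, bids always lie in the support
of $F_i$. Let $\phi_i$ be the ironed virtual value function of $F_i$,
a non-decreasing function whose definition is recalled in
Appendix~\ref{app}. We need its formula in two cases only. A point
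mass at $a$ has $\phi(a)=a$, and the exponential distribution with
mean $\eps$ has $\phi(z)=z-\eps$.

The mechanism $\MyerOPT$ gives bidder $i$ the {\em weight}
$w_i=\phi_i(b_i)$ and selects a feasible set of maximum weight,
breaking ties by any fixed rule that looks only at the weights. By
(I1), no winner has negative weight. Losers pay nothing. The payment
$p_i$ of a winner is her {\em critical bid}: the infimum of the bids
in her support with which she would win, given the other bids. In
particular, a winner whose distribution is a point mass pays her
value.

\begin{lemma}[{Myerson~\cite{myerson}; see also
\cite[Chapter 3]{hartline}}]
\label{lem:myerson}
In $\MyerOPT$, fix arbitrary bids for everyone but $i$, and draw
$b_i\sim F_i$. Then\footnote{As always, this presupposes
$z(1-F_i(z))\to0$ as $z\to\infty$, which holds if the mean is finite.
We assume it throughout; it is implicit in the use of the same lemma
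in~\cite{adk}.}
\[
\Exp{p_i}=\Exp{\phi_i(b_i)\cdot\mathbf 1\{i\text{ wins}\}}.
\]
\end{lemma}

We also use the following standard fact. It is immediate from the
formula $\phi(z)=z-(1-F(z))/f(z)$ for a regular distribution with
density $f$, and Appendix~\ref{app} checks it in general.

\begin{proposition}
\label{prop:phi}
Every bid $z$ of bidder $i$ satisfies $\phi_i(z)\le z$.
\end{proposition}

\section{Revenue Monotonicity on Matroid Markets}

Partition $E$ into a nonempty set $G$ of green bidders and a set $R$
of red bidders. The green bids are drawn independently from their
specified distributions, while the red bids are fixed arbitrarily. Let
$\Rev(E)$ be the revenue of $\MyerOPT$ on all the bidders, and let
$\Rev(G)$ be its revenue on the market $(G,\Ind\cap2^G)$.

\begin{definition}[RMMB~\cite{adk}]
$\MyerOPT$ is {\em revenue monotone under misspecified bidders} (RMMB)
in $\Mat$ if
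\[
\Exp{\Rev(E)}\ \ge\ \Exp{\Rev(G)}
\]
for every choice of specified distributions, partition and red bids.
\end{definition}

Red bids that are random, and independent of the green bids, are
covered by conditioning on them.

With a single item for sale, the winner's weight and payment are both
at least the weight of every loser, and RMMB follows at once from
Lemma~\ref{lem:myerson}. In a matroid we make this comparison only
with losers who could replace the winner in question.

\begin{theorem}
\label{thm:matroid}
If $\Mat$ is a matroid, then $\MyerOPT$ is RMMB in $\Mat$.
\end{theorem}

\begin{proof}
Let $T$ be the set of winners of the full auction and $B$ the set of
winners of the green auction. Give each $i\in T$ the non-negative
{\em credit}
\[
c_i=\begin{cases} w_i&\text{if $i$ is green,}\\
                  p_i&\text{if $i$ is red.}\end{cases}
\]
Lemma~\ref{lem:myerson}, applied to each green bidder, gives
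$\Exp{\Rev(E)}=\Exp{c(T)}$ and $\Exp{\Rev(G)}=\Exp{w(B)}$. So it
suffices to show, at every bid profile, that
\begin{equation}
\label{eq:goal}
c(T)\ \ge\ w(B).
\end{equation}

First we observe that
\begin{equation}
\label{eq:swap}
c_i\ge w_j\qquad\text{whenever $i\in T$, $j\notin T$ and $T-i+j$ is
feasible.}
\end{equation}
Indeed, let $z$ be any bid with which $i$ wins against the other bids,
and let $T'$ be the resulting set of winners. The optimality of $T$ at
bid $b_i$, followed by that of $T'$ at bid $z$, gives
\[
\phi_i(z)+w(T-i)\ \ge\ \phi_i(z)+w(T'-i)\ \ge\ w(T-i+j).
\]
Thus $z\ge\phi_i(z)\ge w_j$, using Proposition~\ref{prop:phi}. Taking
$z=b_i$ yields $w_i\ge w_j$, and taking the infimum over $z$ yields
$p_i\ge w_j$.

Next, for $t\ge0$ consider the feasible sets
\[
T_t=\{i\in T: c_i>t\},\qquad B_t=\{j\in B: w_j>t\}.
\]
Suppose that $|B_t|>|T_t|$. By (I2), some $j\in B_t\setminus T_t$
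makes $T_t+j$ feasible. This $j$ is not in $T$, since it is green and
would have credit $w_j>t$. Using (I2) again, add members of $T$ to
$T_t+j$ for as long as the set is smaller than $T$. We arrive at a
feasible set that is either $T+j$, or $T-i+j$ with
$i\in T\setminus T_t$. The former outweighs $T$. The latter
contradicts~\eqref{eq:swap}, because $c_i\le t<w_j$. Hence
$|T_t|\ge|B_t|$ for all $t\ge0$, and
\[
c(T)=\int_0^\infty|T_t|\,dt\ \ge\ \int_0^\infty|B_t|\,dt=w(B).
\qedhere
\]
\end{proof}

\section{General Downward-Closed Markets}

Without the exchange axiom, several red bidders can jointly displace a
green bidder who could not replace any one of them. The following
example is from~\cite{adk}, with a simpler red distribution.

\begin{example}
Let the maximal feasible sets be $\{r,r'\}$ and $\{g\}$. Bidder $g$ is
green with value fixed at $1$. Bidders $r,r'$ are red, are specified
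as exponential with mean $\eps$, and bid $1+\eps$. All three weights
are $1$, and either red bidder would still win with any bid above
$\eps$. The revenue is $2\eps$, whereas $g$ alone would pay $1$.
\end{example}

The same distributions and bids work in every non-matroid.

\begin{theorem}
\label{thm:nonmatroid}
If the downward-closed market $\Mat$ is not a matroid, then $\MyerOPT$
is not RMMB in $\Mat$.
\end{theorem}

\begin{proof}
As (I2) fails, there are feasible sets $I,J$ with $|I|>|J|$ such that
$J+x$ is infeasible for every $x\in I\setminus J$. Choose them so that
$R=I\setminus J$ is as small as possible. Note that $R\ne\emptyset$,
and that $J\neq\emptyset$ by (I1), so $|R|<n$. Every feasible
$K\subseteq J\cup R$ that omits a member of $R$ has $|K|\le|J|$.
Otherwise $K,J$ would violate (I2) with $K\setminus J\subsetneq R$.

Let $\eps=1/n$. The bidders in $R$ are red, are specified as
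exponential with mean $\eps$, and bid $1+\eps$. All others are green,
with value fixed at $1$ in $J$ and at $0$ outside $J$. The green
auction serves all of $J$ and earns $|J|$.

In the full auction the weights are $1$ on $J\cup R$ and $0$
elsewhere. Fix $r\in R$. By (I1) and the first paragraph, every
feasible set omitting $r$ has weight at most $|J|$. If $r$ bids any
$z>\eps$, the other bids staying as they are, then $I$ has weight
$|I|-1+(z-\eps)>|J|$, so $r$ wins. Thus every red bidder wins and pays
at most $\eps$. Since $J+r$ is infeasible, some member of $J$ loses.
The revenue is therefore at most
\[
|J|-1+\eps|R|\ <\ |J|. \qedhere
\]
\end{proof}

\section{Open Questions}

Arsenis et al.~\cite{adk} close with two questions. The first is
whether the ratio $\Exp{\Rev(G)}/\Exp{\Rev(E)}$ can be made
arbitrarily large in every non-matroid. The arguments above show that
it cannot. What decides the matter is a weaker exchange property:
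\begin{enumerate}
\item[(W)] If $S$ and $\{j\}$ are feasible but $S+j$ is not, then
$S-i+j$ is feasible for some $i\in S$.
\end{enumerate}
This restates a condition from~\cite{drs}, which was shown in
\cite[Appendix~B]{adk} to hold in some non-matroids.

\begin{proposition}
Let $k$ be the largest size of a feasible set in the downward-closed
market $\Mat$. If (W) holds, then always
$\Exp{\Rev(G)}\le k\cdot\Exp{\Rev(E)}$. If (W) fails, the ratio can be
made arbitrarily large.
\end{proposition}

\begin{proof}
Assume (W) and use the notation from the proof of
Theorem~\ref{thm:matroid}, where (I2) played no part in the revenue
identities or in~\eqref{eq:swap}. Take $j\in B$ with $w_j>0$. If
$j\in T$, then $c_j=w_j$. If not, $T+j$ is infeasible by the
optimality of $T$, so (W) and~\eqref{eq:swap} give some $i\in T$ with
$c_i\ge w_j$. Either way $w_j\le c(T)$, and so $w(B)\le k\cdot c(T)$.

Now let (W) fail for $S$ and $j$, so that a feasible set containing
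$j$ omits at least two members of $S$. Make $S$ red, specified as
exponential with mean $\eps$ and bidding $1+\eps$. Fix the value of
$j$ at $1$ and the other green values at $0$. Every feasible set
omitting a red bidder has weight at most $|S|-1$. As in
Theorem~\ref{thm:nonmatroid}, each red bidder wins with any bid above
$\eps$, and consequently $j$ loses. Hence $\Rev(E)\le n\eps$ while
$\Rev(G)=1$, and $\eps>0$ is arbitrary.
\end{proof}

For instance, the market with maximal feasible sets $\{a,b\}$,
$\{a,c,d\}$ and $\{b,c,d\}$ is not a matroid, since these sets differ
in size. It satisfies (W), because every infeasible set contains both
$a$ and $b$ and becomes feasible when either is removed. Its ratio is
therefore at most $3$.

The second question is whether some other mechanism earns a constant
fraction of the optimal green revenue in all downward-closed markets.
Our arguments do not settle it.

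\appendix

\section{Missing proofs}
\label{app}

We recall the definition of ironing. For $b\sim F$ and $0<u\le1$, let
$v(u)=\sup\{y:\Pr[b\ge y]\ge u\}$. The {\em revenue curve} is
$\rho(u)=u\,v(u)$, with $\rho(0)=0$, and $\bar\rho$ is the least
concave function on $[0,1]$ that dominates $\rho$. The ironed virtual
value $\phi(z)$ is the right derivative of $\bar\rho$ at
$q=\Pr[b>z]$. If $z$ is the lowest point of the support and $q=1$, we
set $\phi(z)=\lim_{y\downarrow z}\phi(y)$.

\begin{proof}[Proof of Proposition~\ref{prop:phi}]
The case $q=1$ follows from the others by taking the limit, so let
$q<1$ and suppose that $\phi(z)>z$. By concavity all slopes of
$\bar\rho$ to the left of $q$ exceed $z$, so $\bar\rho(q)\ge zq$.
Replace $\bar\rho$ on $[q,1]$ by the line $\bar\rho(q)+z(u-q)$. The
new function is concave. It still dominates $\rho$, because for $u>q$
we have $v(u)\le z$ and hence
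$\rho(u)\le zu\le\bar\rho(q)+z(u-q)$. But it is smaller than
$\bar\rho$ just to the right of $q$, contradicting the minimality of
$\bar\rho$.
\end{proof}

\end{document}
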